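\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\MF}{\mathit{MF}}
\newcommand{\vit}{\mathit{vit}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title{Max Flow Vitality in Undirected Planar Graphs\\ via Nested Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
The vitality of an edge or a vertex is the amount of $st$-max flow lost when it is deleted. Balzotti and Franciosa showed that, in an undirected planar graph, the vitality of all elements of capacity at most $c$ can be approximated within an additive error $\delta$, in $O(\frac{c}{\delta}n+n\log\log n)$ time for edges and in $O(\frac{c}{\delta}n+n\log n)$ time for vertices.

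We give a short proof of both results by a single algorithm. It contracts the graph, along a chain of nested cuts, into $st$-planar graphs of linear total size, and submodularity shows that the contractions are safe. The bound for vertices improves to $O(\frac{c}{\delta}n+n\log\log n)$.

\section{Introduction}

The fastest max flow algorithms for planar graphs rest on the duality between cuts and cycles. If the source $s$ and the sink $t$ share a face (the \emph{$st$-planar} case), one shortest path tree in the dual gives a max flow~\cite{hassin}, and this tree can be found in linear time~\cite{henzinger}. For general undirected planar graphs, Itai and Shiloach~\cite{itai-shiloach} reduced the problem to a family of shortest path problems. Reif~\cite{reif} solved this family by divide and conquer, and Italiano \emph{et al.}~\cite{italiano} brought the time down to $O(n\log\log n)$, where $n$ is the number of vertices.

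The question of which failure harms the flow most goes back to Wollmer~\cite{wollmer}. The \emph{vitality} $\vit(x)$ of an edge or a vertex $x$ is the drop in the $st$-max flow caused by deleting $x$. Ausiello \emph{et al.}~\cite{st-planar} found all vitalities of an $st$-planar graph in $O(n)$ time, and the same bound is known for the edges of any undirected planar graph with unit capacities~\cite{unweighted}. For arbitrary capacities, Balzotti and Franciosa~\cite{BF} obtained additive approximations, with one algorithm for edges and a considerably more involved one for vertices.

\paragraph{Our contribution}
We give a simpler proof of the two main theorems of~\cite{BF}. Let $c(e)$ be the capacity of an edge $e$, and let $c(v)$ be the total capacity of the edges at a vertex $v$.

\begin{theorem}\label{th:edge}
Given an undirected planar graph with positive capacities and numbers $c,\delta>0$, values $\vit^\delta(e)\in(\vit(e)-\delta,\vit(e)]$ for all edges $e$ with $c(e)\le c$ can be found in $O(\frac{c}{\delta}n+n\log\log n)$ time and $O(n)$ space.
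\end{theorem}

\begin{theorem}\label{th:vertex}
Given an undirected planar graph with positive capacities and numbers $c,\delta>0$, values $\vit^\delta(v)\in(\vit(v)-\delta,\vit(v)]$ for all vertices $v$ with $c(v)\le c$ can be found in $O(\frac{c}{\delta}n+n\log\log n)$ time and $O(n)$ space.
\end{theorem}

Theorem~\ref{th:edge} is Theorem~2 of~\cite{BF}. Theorem~\ref{th:vertex} is Theorem~3 of~\cite{BF} with $n\log\log n$ in place of $n\log n$. Thanks to this improvement, the first theorem follows from the second by subdividing edges.

\paragraph{Our approach}
We keep the plan of Balzotti and Franciosa: compute the non-crossing shortest paths in Itai and Shiloach's decomposition, group them into classes whose lengths differ by less than $\delta$, and compare each vertex only with the two nearest paths of each class. Two changes shorten the proof.

First, a parity argument gives one formula for the max flow after the deletion of any vertex (Proposition~\ref{prop:formula}). It shows that four of the five terms in~\cite[Proposition~3]{BF} are redundant. Those terms are the reason why~\cite{BF} needs multiple-source shortest paths~\cite{klein} and a partial order on faces, and we need neither.

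Second, we slice the primal graph instead of the dual. The paths become a chain of nested cuts, and a slice is obtained by contracting both sides of it. Submodularity then replaces the analysis of crossing paths in~\cite[Lemma~3]{BF}. Since the slices partition the vertices, their total size is automatically linear, so the compressed regions and the ancestor queries of~\cite[Lemma~4]{BF} also disappear. Uncrossing and contracting cuts is a classical technique, due to Gomory and Hu~\cite{gomory-hu} and applied to nested cuts by Gallo, Grigoriadis and Tarjan~\cite{ggt}.

\paragraph{Structure of the paper}
Section~\ref{sec:known} fixes the notation and states the known results that we use. Section~\ref{sec:formula} proves the formula for vitality, and Section~\ref{sec:slicing} describes the slices. Vertices and edges are treated in Sections~\ref{sec:vertex} and~\ref{sec:edge}, and Section~\ref{sec:conclusions} concludes.

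\section{Max flow in planar graphs}\label{sec:known}

Let $G=(V,E)$ be a simple plane graph and let $s\neq t$ be two of its vertices. We may assume that $G$ is connected: elements outside the component of $s$ have vitality $0$, and all elements do if $t$ is outside it. We write $[k]=\{1,\dots,k\}$.

For $X\subseteq V$, let $\partial X$ be the set of edges of $G$ with exactly one end in $X$. Let $\cp(X)$ be the capacity of $\partial X$, and let $\cp_v(X)$ be the capacity of the edges of $\partial X$ that are not incident on $v$. The set $X$ is an \emph{$st$-cut} if $s\in X$ and $t\notin X$. The max flow values before and after deleting the edges at $v$ are, by~\cite{ford-fulkerson},
\[
\MF=\min_X\cp(X),\qquad \MF_v=\min_X\cp_v(X),
\]
where $X$ ranges over the $st$-cuts. Thus $\vit(v)=\MF-\MF_v$, and $\vit(s)=\vit(t)=\MF$.

When we \emph{subdivide} an edge, both halves inherit its capacity. This changes neither $\MF$ nor the capacity or the vitality of an old vertex.

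In a dual graph, the length of $e^*$ is the capacity of $e$. A set of edges is \emph{even} if all vertices have even degree in it; such a set splits into edge-disjoint simple cycles. We use planar duality in the following standard form.

\begin{proposition}\label{prop:duality}
In a connected plane graph, an edge set $F$ consists of the edges with exactly one end in some vertex set if and only if its dual $F^*$ is even.
\end{proposition}

We also need two known algorithms.

\begin{theorem}[\cite{st-planar}]\label{th:stplanar}
Let $H$ be a connected planar multigraph with $m$ edges and nonnegative capacities, in which an edge of capacity $0$ joins the source to the sink. The vitality of all vertices of $H$ can be found in $O(m)$ time.
\end{theorem}

The algorithm is short. Embed $H$~\cite{hopcroft-tarjan}, and remove from its dual the edge $xy$ that crosses the source--sink edge. If $F_v$ is the set of faces around a vertex $v$ other than the source and the sink, then $\vit(v)=\max\{0,\ \dist(x,y)-\dist(x,F_v)-\dist(y,F_v)\}$. So two shortest path trees~\cite{henzinger} suffice.

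Two simple paths are \emph{single-touch} if their intersection is empty or a path. In that case their union contains no cycle.

\begin{theorem}[\cite{italiano,steiger,lengths}]\label{th:paths}
Let $D$ be a connected plane graph with $m$ edges and positive lengths, and let $x_1,\dots,x_k,y_k,\dots,y_1$ lie in this order on one face. In $O(m\log\log m)$ time and $O(m)$ space one can compute all the distances $\dist_D(x_i,y_i)$ and the union $U$ of pairwise single-touch paths $p_1,\dots,p_k$, where $p_i$ is a shortest $x_iy_i$ path.
\end{theorem}

A union of non-crossing shortest paths is found by the method of~\cite{italiano}, see~\cite{steiger}. The linear time algorithm of~\cite{lengths} then makes the paths single-touch and finds their lengths. The algorithms of~\cite{BF} begin with this same step.

\subsection{Itai and Shiloach's decomposition}\label{sub:D}

We describe the construction of~\cite{itai-shiloach} from the primal side. Choose a face at $s$ and a face at $t$, and compute a shortest dual path $\pi$ between them, in $O(n)$ time~\cite{henzinger}. Let $\pi$ visit the faces $f_1,\dots,f_k$ and cross the edges $e_1,\dots,e_{k-1}$. Subdivide each $e_j$ by a new vertex $t_j$, and put $t_0=s$ and $t_k=t$. From now on $G=(V,E)$ is the subdivided graph. We call $t_0,\dots,t_k$ \emph{terminals} and all other vertices \emph{inner}.

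Let $G^+$ be obtained from $G$ by drawing inside each face $f_i$ an edge $t_{i-1}t_i$ of capacity $0$, called a \emph{link}. This link splits $f_i$ into a face $x_i$ on the left of the path $t_0t_1\cdots t_k$ and a face $y_i$ on its right. The dual $D^+$ of $G^+$ consists of $k$ \emph{rungs} $x_iy_i$ of length $0$, dual to the links, and of a graph $D$ whose edges are dual to those of $G$. The two halves of $e_j$ are dual to edges $x_jx_{j+1}$ and $y_jy_{j+1}$. So $D$ contains two copies $\pi_x=x_1\cdots x_k$ and $\pi_y=y_1\cdots y_k$ of $\pi$. It is the dual graph cut open along $\pi$, and it satisfies the hypotheses of Theorem~\ref{th:paths}.

Contracting the rungs of $D^+$ gives back the original dual graph, with the edges of $\pi$ doubled. As $\pi$ is a shortest path, we have the following property.
\begin{itemize}
\item[(P)] Every walk in $D^+$ from $\{x_a,y_a\}$ to $\{x_b,y_b\}$ is at least as long as each of the subpaths $\pi_x[x_a,x_b]$ and $\pi_y[y_a,y_b]$.
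\end{itemize}

\section{A formula for vitality}\label{sec:formula}

For $i\in[k]$, an \emph{$i$-cut} is a set $X\subseteq V$ whose terminals are exactly $t_0,\dots,t_{i-1}$. For an inner vertex $v$, define
\[
d_i=\min_X\cp(X),\qquad d_i(v)=\min_X\cp_v(X),\qquad g_i(v)=d_i-d_i(v),
\]
where $X$ ranges over the $i$-cuts. Clearly $g_i(v)\le c(v)$. In this section we express $\vit(v)$ through these numbers.

The duals of the edges at $v$ form the boundary of a face, which is connected. Contracting them in $D^+$ therefore produces a single vertex $z$. We call the resulting graph $D_v^+$, and we write $D_v$ for $D_v^+$ without the rungs.

\begin{lemma}\label{lem:dual}
Every simple $x_iy_i$ path in $D$ is dual to $\partial X$ for some $i$-cut $X$. Moreover, $d_i=\dist_D(x_i,y_i)$ and $d_i(v)=\dist_{D_v}(x_i,y_i)$.
\end{lemma}
\begin{proof}
A set $X$ containing $s$ is an $i$-cut if and only if $t_{i-1}t_i$ is the only link with exactly one end in $X$. Apply Proposition~\ref{prop:duality} to $G^+$. A set $F\subseteq E$ equals $\partial X$ for an $i$-cut $X$ if and only if $F^*$ plus the rung $x_iy_i$ is even, that is, if and only if $x_i$ and $y_i$ are the only vertices of odd degree in $F^*$. Every simple $x_iy_i$ path has this property, and every edge set with this property contains an $x_iy_i$ path. This proves the first claim and the formula for $d_i$. For $d_i(v)$, give capacity $0$ to the edges at $v$; the effect on dual distances is the same as that of contracting their duals.
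\end{proof}

Itai and Shiloach showed that $i$-cuts suffice to find $\MF$. We show that they still suffice after a deletion, although $\pi$ may no longer be a shortest path.

\begin{proposition}\label{prop:formula}
We have $\MF=\min_i d_i$ and, for every inner vertex $v$, $\MF_v=\min_i d_i(v)$. Hence, with $\varepsilon_i=d_i-\MF\ge0$,
\begin{equation}\label{eq:vit}
\vit(v)=\max_{i\in[k]}\,\bigl(g_i(v)-\varepsilon_i\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Every $i$-cut is an $st$-cut, so $\MF_v\le\min_i d_i(v)$. By Lemma~\ref{lem:dual}, for the converse it suffices to find in $D_v$ an $x_iy_i$ walk of length at most $\MF_v$, for some $i$.

Take an $st$-cut $X$ with $\cp_v(X)=\MF_v$. The edges of $G^+$ with exactly one end in $X$ include an odd number of links, because the links form an $st$ path. Their duals form an even set, which after the contraction is an even set of length $\MF_v$ in $D^+_v$. Split it into simple cycles. One of them, $\gamma$, has an odd number of rungs, and its length is at most $\MF_v$.

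Removing the rungs breaks $\gamma$ into paths of $D_v$, possibly single vertices, which we call \emph{pieces}. At most one piece contains $z$, and the others are paths of $D$. Label each of the two ends of a piece by the end, $x_i$ or $y_i$, of the rung attached there. The number of $x$-labels is odd, so some piece $Q$ has one end $x_p$ and one end $y_q$. If the piece containing $z$ is of this kind, choose it as $Q$.

\smallskip\noindent
$\bullet$ \emph{No piece other than $Q$ contains $z$.} The rest of $\gamma$ is a walk in $D^+$ from $y_q$ to $x_p$. By (P), the $x_py_p$ walk $Q\circ\pi_y[y_q,y_p]$ is no longer than $\gamma$.

\smallskip\noindent
$\bullet$ \emph{Another piece $R$ contains $z$.} By the choice of $Q$, the two labels of $R$ are of the same kind. By the symmetry between $x$ and $y$, let them be $x_a$ and $x_b$. Besides $Q$ and $R$, the cycle $\gamma$ consists of two walks in $D^+$. After exchanging $a$ and $b$ if necessary, one joins $x_a$ to $x_p$ and the other joins $x_b$ to $y_q$. By (P), the $x_qy_q$ walk
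\[
\pi_x[x_q,x_b]\circ R\circ\pi_x[x_a,x_p]\circ Q
\]
is no longer than $\gamma$.

\smallskip
This proves $\MF_v=\min_i d_i(v)$. The same argument with nothing contracted, where only the first case occurs, proves $\MF=\min_i d_i$. Finally, $\MF-d_i(v)=g_i(v)-\varepsilon_i$, which gives~\eqref{eq:vit}.
\end{proof}

\section{Slicing $G$ along nested cuts}\label{sec:slicing}

In this section we show how to maximize $g_i(v)$ over any given set of indices, for all $v$ at once, in linear time. We first translate Theorem~\ref{th:paths} into a statement about $G$.

\begin{lemma}\label{lem:nested}
In $O(n\log\log n)$ time and $O(n)$ space one can compute $d_1,\dots,d_k$ and a partition of $V$ into sets $V_0,\dots,V_k$ such that
\begin{itemize}\itemsep0em
\item each $V_j$ contains $t_j$ and induces a connected subgraph of $G$;
\item for each $i\in[k]$, the set $S_i=V_0\cup\dots\cup V_{i-1}$ is an $i$-cut of capacity $d_i$.
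\end{itemize}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{th:paths} to $D$. By Lemma~\ref{lem:dual}, it returns the numbers $d_i$, and each $p_i$ is dual to $\partial S_i$ for an $i$-cut $S_i$ of capacity $d_i$. Put $S_0=\emptyset$ and $S_{k+1}=V$, and let $p_0$ and $p_{k+1}$ be empty.

We claim that a set $C$ without terminals and with $\partial C\subseteq\partial S_i\cup\partial S_j$ is empty. Indeed, no link touches $C$, so $(\partial C)^*$ is even. It lies in $p_i\cup p_j$, which has no cycle. Hence $\partial C=\emptyset$, and $C=\emptyset$ because $G$ is connected and $s\notin C$.

For $i<j$, the claim applied to $S_i\setminus S_j$ gives $S_i\subseteq S_j$. So the sets $V_j=S_{j+1}\setminus S_j$ partition $V$, and $t_j$ is the only terminal in $V_j$. Each component $C$ of $G[V_j]$ has $\partial C\subseteq\partial S_j\cup\partial S_{j+1}$, so by the claim it contains $t_j$. Thus $G[V_j]$ is connected. The edges between different parts are exactly those dual to $U$, so we find the parts by deleting these edges and taking connected components.
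\end{proof}

We keep the convention $S_0=\emptyset$ and $S_{k+1}=V$. For a fixed inner vertex $v$, the \emph{gain} of a $j$-cut $X$ is $d_j-\cp_v(X)$. Thus $g_j(v)$ is the largest gain of a $j$-cut.

\begin{lemma}\label{lem:uncross}
Let $X$ be a $j$-cut and let $h\in[k]$. If $v\in S_h$, then the gain of $X\cap S_h$ is at least that of $X$. If $v\notin S_h$, then the gain of $X\cup S_h$ is at least that of $X$.
\end{lemma}
\begin{proof}
Let $\ell=\min\{j,h\}$ and $u=\max\{j,h\}$. Then $X\cap S_h$ is an $\ell$-cut, $X\cup S_h$ is a $u$-cut, and $d_\ell+d_u=d_j+d_h$. If $v\in S_h$, then
\[
\cp_v(X\cap S_h)+\cp(X\cup S_h)\le\cp_v(X)+\cp(S_h).
\]
For the edges not incident on $v$, this is the submodularity of the cut function. An edge at $v$ is counted on the left only if its other end is outside $X\cup S_h$, and then it is also counted in $\cp(S_h)$. Since $\cp(X\cup S_h)\ge d_u$ and $\cp(S_h)=d_h$, we obtain
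\[
d_\ell-\cp_v(X\cap S_h)\ \ge\ d_\ell+d_u-d_h-\cp_v(X)\ =\ d_j-\cp_v(X).
\]
If $v\notin S_h$, the same argument applies with $\cap$ and $\cup$, and $\ell$ and $u$, exchanged. Here an edge at $v$ is counted on the left only if its other end is in $X\cap S_h$, and then it is again counted in $\cp(S_h)$.
\end{proof}

\begin{lemma}\label{lem:slices}
Given the partition of Lemma~\ref{lem:nested} and a nonempty set $I\subseteq[k]$, the values $g_I(v)=\max_{j\in I}g_j(v)$ for all inner vertices $v$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
The \emph{slices} $S_b\setminus S_a$, for consecutive elements $a<b$ of $I\cup\{0,k+1\}$, partition $V$. Let $v$ be an inner vertex of the slice $S_b\setminus S_a$, and take a $j$-cut $X$ of gain $g_I(v)$, with $j\in I$. By two applications of Lemma~\ref{lem:uncross}, the gain of $(X\cap S_b)\cup S_a$ is at least $g_I(v)$; a step is void if $b=k+1$ or $a=0$. This set is an $a$-cut if $j\le a$ and a $b$-cut if $j\ge b$. Hence $g_I(v)$ is the maximum, over $i\in\{a,b\}\cap I$, of
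\begin{equation}\label{eq:local}
d_i-\min\{\cp_v(Y): Y\text{ is an $i$-cut and }S_a\subseteq Y\subseteq S_b\}.
\end{equation}

Fix such an $i$. The disjoint sets
\[
A=S_a\cup\{t_0,\dots,t_{i-1}\},\qquad B=(V\setminus S_b)\cup\{t_i,\dots,t_k\}
\]
are connected in $G^+$, since each part $V_j$ is connected and the links join consecutive terminals. In $G^+$, contract $A$ into a source and $B$ into a sink. Delete the loops and all source--sink edges except the link $t_{i-1}t_i$. The resulting graph $H$ is planar and satisfies the hypotheses of Theorem~\ref{th:stplanar}. Its remaining vertices are the inner vertices of the slice.

The cuts of $H$ between source and sink correspond to the sets $Y$ in~\eqref{eq:local}. The deleted source--sink edges cross all these cuts and are not incident on $v$, so they change $\cp$ and $\cp_v$ by the same constant. One of the sets $Y$ is $S_i$, so the minimum of $\cp(Y)$ is $d_i$. Therefore \eqref{eq:local} is exactly the vitality of $v$ in $H$.

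Apart from the link, $H$ contains only edges incident on inner vertices of its slice. There are at most two graphs $H$ per slice, so each edge of $G$ occurs in at most four of them. We build them all by labelling each vertex with its slice and scanning the edges once. Their total size is $O(n)$, and we apply Theorem~\ref{th:stplanar} to each.
\end{proof}

\section{Computing vertex vitality}\label{sec:vertex}

It remains to combine \eqref{eq:vit} with Lemma~\ref{lem:slices}. As in~\cite{BF}, we group the indices on which $\varepsilon_i$ is nearly constant.

\begin{proof}[Proof of Theorem~\ref{th:vertex}]
Perform the construction of Subsection~\ref{sub:D} and apply Lemma~\ref{lem:nested}. This gives $\MF=\min_i d_i$, which is the vitality of $s$ and $t$. All other original vertices are inner. For $r=0,1,\dots,\lfloor c/\delta\rfloor$, let
\[
L_r=\{i\in[k]: r\delta\le\varepsilon_i<(r+1)\delta\}.
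\]
If $L_r\ne\emptyset$, which holds at least for $r=0$, use Lemma~\ref{lem:slices} to compute
\[
\alpha_r(v)=g_{L_r}(v)-\max_{i\in L_r}\varepsilon_i
\]
for all inner vertices $v$. Output $\vit^\delta(v)=\max_r\alpha_r(v)$. Each value of $r$ takes $O(n)$ time, and only the current maxima are stored. This gives the stated time and space bounds.

If $i\in L_r$ attains $g_{L_r}(v)$, then $\alpha_r(v)\le g_i(v)-\varepsilon_i\le\vit(v)$ by~\eqref{eq:vit}. So $\vit^\delta(v)\le\vit(v)$.

Now let $c(v)\le c$, and let $j$ attain the maximum in~\eqref{eq:vit}. Then $\varepsilon_j=g_j(v)-\vit(v)\le c(v)\le c$, so $j$ belongs to one of the classes $L_r$ that we examined. Every $i\in L_r$ has $\varepsilon_i<\varepsilon_j+\delta$. Hence
\[
\vit^\delta(v)\ge\alpha_r(v)>g_j(v)-\varepsilon_j-\delta=\vit(v)-\delta.\qedhere
\]
\end{proof}

\section{Computing edge vitality}\label{sec:edge}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
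Subdivide every edge $e$ of the input graph by a new vertex $v_e$. The new graph is planar and has $O(n)$ vertices. Deleting $v_e$ has the same effect on the max flow as deleting $e$, and $c(v_e)=2c(e)$. Apply Theorem~\ref{th:vertex} with threshold $2c$, and output $\vit^\delta(e)=\vit^\delta(v_e)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

After one computation of non-crossing shortest paths, approximating the vitality of edges and vertices reduces to $O(1+c/\delta)$ collections of $st$-planar instances, each of linear total size. With integer capacities and $\delta=1$ the outputs are integers, and hence exact. So in this case the vitality of all edges and vertices of capacity at most $c$ is found in $O(cn+n\log\log n)$ time.

The only approximate step is the grouping of the numbers $\varepsilon_i$. Whether it can be avoided, so that exact vitalities for arbitrary capacities cost no more than one max flow computation, is the question raised in~\cite{BF}; we do not settle it.

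\begin{thebibliography}{99}\itemsep0em

\bibitem{unweighted} G.~Ausiello, L.~Balzotti, P.~G. Franciosa, I.~Lari, A.~Ribichini. A linear time algorithm for computing max-flow vitality in undirected unweighted planar graphs. arXiv:2204.10568, 2022.

\bibitem{st-planar} G.~Ausiello, P.~G. Franciosa, I.~Lari, A.~Ribichini. Max flow vitality in general and $st$-planar graphs. \emph{Networks} 74(1):70--78, 2019.

\bibitem{lengths} L.~Balzotti, P.~G. Franciosa. Computing lengths of non-crossing shortest paths in planar graphs. arXiv:2011.04047.

\bibitem{BF} L.~Balzotti, P.~G. Franciosa. How vulnerable is an undirected planar graph with respect to max flow. arXiv:2201.13099, 2022.

\bibitem{ford-fulkerson} L.~R. Ford, D.~R. Fulkerson. Maximal flow through a network. \emph{Canad. J. Math.} 8:399--404, 1956.

\bibitem{ggt} G.~Gallo, M.~D. Grigoriadis, R.~E. Tarjan. A fast parametric maximum flow algorithm and applications. \emph{SIAM J. Comput.} 18(1):30--55, 1989.

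\bibitem{gomory-hu} R.~E. Gomory, T.~C. Hu. Multi-terminal network flows. \emph{J. SIAM} 9(4):551--570, 1961.

\bibitem{hassin} R.~Hassin. Maximum flow in $(s,t)$ planar networks. \emph{Inform. Process. Lett.} 13(3):107, 1981.

\bibitem{henzinger} M.~R. Henzinger, P.~N. Klein, S.~Rao, S.~Subramanian. Faster shortest-path algorithms for planar graphs. \emph{J. Comput. System Sci.} 55(1):3--23, 1997.

\bibitem{hopcroft-tarjan} J.~Hopcroft, R.~E. Tarjan. Efficient planarity testing. \emph{J. ACM} 21(4):549--568, 1974.

\bibitem{itai-shiloach} A.~Itai, Y.~Shiloach. Maximum flow in planar networks. \emph{SIAM J. Comput.} 8(2):135--150, 1979.

\bibitem{italiano} G.~F. Italiano, Y.~Nussbaum, P.~Sankowski, C.~Wulff-Nilsen. Improved algorithms for min cut and max flow in undirected planar graphs. \emph{Proc. STOC}, 313--322, 2011.

\bibitem{klein} P.~N. Klein. Multiple-source shortest paths in planar graphs. \emph{Proc. SODA}, 146--155, 2005.

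\bibitem{reif} J.~H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2 n)$ time. \emph{SIAM J. Comput.} 12(1):71--81, 1983.

\bibitem{steiger} A.~J. Steiger. \emph{Single-face non-crossing shortest paths in planar graphs}. M.S. thesis, University of Illinois at Urbana-Champaign, 2017.

\bibitem{wollmer} R.~D. Wollmer. Some methods for determining the most vital link in a railway network. RAND Corporation, 1963.

\end{thebibliography}

\end{document}
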